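\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\p}{\partial}
\newcommand{\lap}{\triangle}
\newcommand{\ub}{\overline{u}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title[Bounded perturbations]{The basin of attraction of planar rarefaction waves for scalar viscous conservation laws}
\author{Claude}
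\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bounded perturbations under which a planar rarefaction wave of a multi-dimensional viscous conservation law is asymptotically stable. For a class of fluxes containing all real-analytic ones, the $L^\infty$ distance between the solution and the wave converges to the limit of the largest absolute mean of the perturbation over large cubes. Hence the solution tends to the wave if and only if the perturbation has uniform mean zero. No smallness, decay or periodicity is assumed. The optimal rate is obtained when the means decay like a small power. Moreover, for every smooth flux, two bounded solutions are shown to merge in the mean exactly when the difference of their data has uniform mean zero.
\end{abstract}

\maketitle

\textbf{\small AMS Subject Classification}: {\small 35B35, 35B40, 35K15, 35L65}

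{\small Keywords: Planar rarefaction wave, bounded perturbation, uniform mean, velocity averaging}

\section{Introduction}

This paper studies bounded solutions of the viscous conservation law
\begin{equation}\label{eq}
\p_t u+\dv f(u)=\lap u,\qquad t>0,\ x\in\R^n,\ n\ge2,
\end{equation}
with a smooth flux $f=(f_1,\dots,f_n)$. Whenever rarefaction waves are involved, we assume that $f_1''\ge a_0>0$. The planar rarefaction wave with end states $\ub_l\le\ub_r$ is
\begin{equation}\label{rare}
u^R(x_1,t)=\min\Big\{\ub_r,\ \max\Big\{\ub_l,\ (f_1')^{-1}\Big(\frac{x_1}{t}\Big)\Big\}\Big\}.
\end{equation}
Its initial value $u^R_0$ equals $\ub_l$ for $x_1<0$ and $\ub_r$ for $x_1>0$.

The stability of \eqref{rare} under localized perturbations goes back to \cite{IO} in the one-dimensional (1-d) case, and to \cite{Xin} in the multi-dimensional (m-d) case; see also \cite{KNM}. Perturbations that do not decay at infinity are harder to treat. Periodic ones were studied in 1-d by Xin, Yuan and Yuan \cite{XYY1,XYY2}. Huang and Yuan \cite{HY} proved stability, with the rate $t^{-1/2}$, under m-d periodic perturbations of zero average. Their work was continued for planar shocks \cite{Yuan}, for non-convex fluxes \cite{HX} and for the Navier--Stokes equations \cite{HXY}, always with periodic oscillations.

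This leaves the question of which oscillations the equation actually eliminates. In 1-d the relevant notion is the uniform mean, used by Lax \cite{Lax} for decay to a constant. Recently Ding, Yuan and Yuan \cite{DYY} showed that a 1-d convex shock is stable, up to a shift, exactly under the perturbations of uniform mean zero. These results work with the primitive of the solution, which solves a Hamilton--Jacobi equation. No such equation exists for a general m-d flux. The m-d decay theorems known to us for data that do not vanish at infinity require some recurrence of the data and give convergence in integral norms; see \cite{PanovAP,FL} for almost periodic data and \cite{PanovP} for perturbed periodic data. Our aim is to answer the question in $L^\infty$, in every dimension, for arbitrary bounded data.

\vspace{0.2cm}

To state the result, we prescribe
\begin{equation}\label{ic}
u(x,0)=u^R_0(x_1)+w_0(x),\qquad w_0\in L^\infty(\R^n).
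\end{equation}
With $Q_R=[-R,R]^n$, define a seminorm on $L^\infty(\R^n)$ by
\begin{equation}\label{M}
\M(w)=\lim_{R\to\infty}\ \sup_{y\in\R^n}\ \frac1{\abs{Q_R}}\abs{\int_{y+Q_R}w(x)\,dx}.
\end{equation}
The limit always exists (Lemma \ref{Lem-av}). We say that $w$ has \emph{uniform mean zero} if $\M(w)=0$. For pointwise statements we impose the following condition.
\begin{itemize}
\item[(H)] For each $e\in\R^n$, the function $e\cdot f$ is either affine on $\R$, or affine on no interval of positive length.
\end{itemize}
Every real-analytic flux satisfies (H). So does every smooth flux that is nonlinear on all intervals in all directions.

\begin{Thm}\label{Thm}
Assume $f_1''\ge a_0>0$ and {\rm(H)}. For any $\ub_l\le\ub_r$ and any $w_0\in L^\infty(\R^n)$, the bounded solution of \eqref{eq}, \eqref{ic} satisfies
\begin{equation}\label{formula}
\lim_{t\to\infty}\norm{u(\cdot,t)-u^R(\cdot,t)}_{L^\infty(\R^n)}=\M(w_0).
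\end{equation}
In particular, $u$ converges uniformly to the planar rarefaction wave if and only if $w_0$ has uniform mean zero.
\end{Thm}

The speed of convergence depends on the weakest nonlinearity of the flux at the end states. Let $m(c)$ be the least integer $m$ such that $f''(c),\dots,f^{(m+1)}(c)$ span $\R^n$, and let $m(c)=\infty$ if there is none. Set
\[
\gamma(\alpha,m)=\frac{\alpha}{1+m\alpha}\quad(m<\infty),\qquad \gamma(\alpha,\infty)=\frac\alpha2 .
\]

\begin{Thm}\label{Thm-rate}
Let $f$ be real-analytic with $f_1''\ge a_0>0$, and put $m=\max\{m(\ub_l),m(\ub_r)\}$. There is $\alpha_0=\alpha_0(f,\ub_l,\ub_r)>0$ such that the following holds for $0<\alpha\le\alpha_0$. If $w_0\in L^\infty(\R^n)$ and
\begin{equation}\label{besov}
\sup_{s\ge1}\,s^{\alpha/2}\norm{e^{s\lap}w_0}_{L^\infty(\R^n)}<\infty,
\end{equation}
then
\begin{equation}\label{rate}
\norm{u(\cdot,t)-u^R(\cdot,t)}_{L^\infty(\R^n)}\le C(1+t)^{-\gamma(\alpha,m)},\qquad t>0,
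\end{equation}
with $C$ independent of $t$. For each such $f,\ub_l,\ub_r,\alpha$, there is a bounded $w_0$ obeying \eqref{besov} for which the reverse inequality holds for all large $t$, with another positive constant.
\end{Thm}

\begin{Rem}
The class $\{\M(w)=0\}$ contains the periodic and the Bohr almost periodic functions of mean zero, with no condition on their frequencies. It contains the bounded functions that vanish at infinity, or lie in some $L^p$ with $p<\infty$, or are divergences of bounded fields. It is a linear space, and it is stable under multiplication by $\mathbf 1_{\{x_1>0\}}$, so the two sides of the wave may be perturbed independently. Condition \eqref{besov} says that Gaussian averages of width $R$ are $O(R^{-\alpha})$. The exponents $\gamma(\alpha,m)$ also occur in 1-d for power fluxes and data that decay like $\abs{x}^{-\alpha}$; see \cite{DIQ}.
\end{Rem}

\begin{Rem}
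Two points remain open. We do not know whether (H) can be dropped from Theorem \ref{Thm}, although it is not needed for convergence in the mean (Theorem \ref{Thm-gen} below). We also do not determine the best $\alpha_0$. In particular, the rate $t^{-1/2}$ of \cite{HY} for periodic perturbations does not follow from \eqref{rate}.
\end{Rem}

We now describe the proof. For periodic data, the Poincar\'e inequality makes the oscillations decay exponentially. For general data, diffusion removes the scales below $\sqrt t$, and conservation of mass controls the scales far above $t$. The difficulty is to exclude a transfer of oscillation to the scales in between.

We use the kinetic formulation \cite{LPT} on short intervals of values of $u$ on which the flux has constant rank. On each such interval, velocity averaging removes the frequencies that are high for the time scale $T$. At the other frequencies the kinetic equation is close to a linear one, provided that little entropy is dissipated. We then select $T$ so that the dissipation is small and the intermediate frequencies carry little energy. No constant in this argument depends on a period, and so the estimate passes from periodic solutions to all bounded ones. Finally, a De Giorgi iteration in boxes adapted to the flux turns smallness in the mean into pointwise smallness.

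Several of these ingredients are borrowed. The principle that compactness and small dissipation rule out initial oscillations comes from the theory of strong traces and initial layers \cite{CR,Vas}. The restriction to subintervals follows \cite{PanovT}. The combination of velocity averaging with De Giorgi's method is due, for inviscid non-degenerate laws, to Silvestre \cite{Sil}.

The argument does not use the form of the wave, and Theorem \ref{Thm} follows from a statement about any two solutions. Let $N_\delta(x,t)=\{(y,\tau):\abs{y-x}+\abs{\tau-t}\le\delta t\}$.

\begin{Thm}[Stability of all bounded solutions]\label{Thm-gen}
Let $f$ be any smooth flux, and let $u,v$ be the bounded solutions of \eqref{eq} with data $u_0,v_0\in L^\infty(\R^n)$.
\begin{itemize}
\item[1)] One has
\begin{equation}\label{mean-1}
\lim_{t\to\infty}\M\big(\abs{u-v}(\cdot,t)\big)=\M(u_0-v_0).
\end{equation}
Moreover, $\M(u_0-v_0)=0$ if and only if
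\begin{equation}\label{mean-2}
\lim_{t\to\infty}\ \sup_{y\in\R^n}\ \frac1{\abs{Q_t}}\int_{y+Q_t}\abs{u-v}(x,t)\,dx=0 .
\end{equation}
\item[2)] Assume {\rm(H)} and $\M(u_0-v_0)=0$. For each $\delta\in(0,1)$ there is $T_\delta$ such that
\begin{equation}\label{graph}
\inf_{N_\delta(x,t)}v-\delta\le u(x,t)\le\sup_{N_\delta(x,t)}v+\delta,\qquad x\in\R^n,\ t\ge T_\delta .
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}
The $L^1$ contraction only bounds the left side of \eqref{mean-1} by $\M(\abs{u_0-v_0})$. The point is that the absolute value disappears. No convexity is assumed, and $v$ may contain shocks, contact waves or non-planar waves.
\end{Rem}

Section \ref{pre} introduces the averaging operators and the admissible intervals. Section \ref{Sec-av} contains the averaging inequality and the pointwise bound. In Section \ref{Sec-apriori} we prove the main a priori estimate and deduce Theorems \ref{Thm-gen} and \ref{Thm}. Theorem \ref{Thm-rate} is proved in Section \ref{Sec-rate}.

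\section{Preliminaries and admissible intervals}\label{pre}

We write $\norm{\cdot}_\infty$ for the norm of $L^\infty(\R^n)$ and use the following classical facts. Bounded data give a unique bounded solution of \eqref{eq}. It is smooth for $t>0$, its gradient is bounded for $t\ge1$, and it obeys Duhamel's formula and the comparison principle. Any two solutions satisfy
\begin{equation}\label{kato}
\p_t\abs{u-v}+\dv\big(b\abs{u-v}\big)\le\lap\abs{u-v},\qquad b=\int_0^1f'\big(v+\sigma(u-v)\big)d\sigma .
\end{equation}
By the chain rule, $\chi(x,t,\xi)=\mathbf 1_{\{u(x,t)>\xi\}}$ solves the kinetic equation
\begin{equation}\label{kin}
\p_t\chi+f'(\xi)\cdot\nabla\chi-\lap\chi=\p_\xi\mm,\qquad \mm=\abs{\nabla u}^2\delta_{\xi=u}.
\end{equation}
We put $S_\xi(t)=\exp\big(t(\lap-f'(\xi)\cdot\nabla)\big)$, which is a convolution with a probability density.

Let $J$ be a compact interval containing the values of the solutions. We say that $f$ is \emph{of type $(\Lambda,K)$} on $J$ if
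\begin{equation}\label{type}
f=\Lambda g,\quad \Lambda=\diag(\lambda_1,\dots,\lambda_n),\quad 0\le\lambda_i\le1,\quad \abs J+\sup_J\abs{g'}\le K .
\end{equation}
The choice $\Lambda=\Id$ is always possible. For $s>0$ set $\ell_i(s)=\lambda_is+\sqrt s$. We use three convolution operators with probability densities:
\begin{itemize}
\item $A_s$, the average over the box $\prod_i[-\ell_i(s),\ell_i(s)]$;
\item $E_s$, with kernel $\prod_i\big(\pi\ell_i(s)\cosh(x_i/\ell_i(s))\big)^{-1}$;
\item $P_s$, the Gaussian with Fourier symbol $\exp(-s^2\abs{\Lambda k}^2-s\abs k^2)$.
\end{itemize}
For $w\ge0$ and $s\le s'$ one has $A_sw\le CE_sw$ and $A_sw\le(s'/s)^nA_{s'}w$. Also, $P_{s'}$ is the composition of $P_s$ with a Gaussian convolution.

\begin{Lem}\label{Lem-av}
Assume \eqref{type}, and let $u,v$ be solutions with values in $J$. Let $X,Y$ be any of the families $A,E,P$. With $C=C(n,K)$, the following hold.
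\begin{itemize}
\item[1)] $\norm{X_{s'}(1-Y_s)w}_\infty\le C(s/s')^{1/2}\norm w_\infty$ for $s\le s'$.
\item[2)] The limit \eqref{M} exists, equals the infimum over $R$, and equals $\lim_{s\to\infty}\norm{X_sw}_\infty$. If $\nu$ is a probability measure with finite first moment, then $\M(w-\nu*w)=0$ and $\M(w)\le\norm{\nu*w}_\infty$.
\item[3)] $E_s\abs{u-v}(t_2)\le CE_s\abs{u-v}(t_1)$ pointwise, for $0\le t_1\le t_2\le t_1+s$.
\item[4)] $\norm{P_s\big(u(t)-S_c(t)u_0\big)}_\infty\le Ct/s$ for $c\in J$. Hence $\M(u(t)-u_0)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
A translation by $z$ changes the kernel of $X_{s'}$ by at most $C\sum_i\abs{z_i}/\ell_i(s')$ in $L^1$. The integral of $\abs{z_i}$ against the kernel of $Y_s$ is at most $C\ell_i(s)$. Since $\ell_i(s)/\ell_i(s')\le(s/s')^{1/2}$, this gives 1).

In the same way $\norm{X_s(w-\nu*w)}_\infty\to0$, so that $\limsup_{s\to\infty}\norm{X_sw}_\infty\le\norm{\nu*w}_\infty$. This is also true for the averages over $Q_R$. Taking for $\nu$ any kernel from any of these families gives 2).

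In \eqref{kato} we have $\abs{b_i}\le K\lambda_i$. Therefore the kernel $\varphi$ of $E_s$, and each of its translates, satisfies $\abs{b\cdot\nabla\varphi}+\abs{\lap\varphi}\le C\varphi/s$. Gronwall's inequality gives 3).

Finally, $f(u)-f(c)-f'(c)(u-c)=\Lambda G$ with $\abs G\le2K^2$, and $\norm{P_s\dv(\Lambda G)}_\infty\le C/s$. Thus 4) follows from Duhamel's formula and 2).
\end{proof}

Let $\Pi$ be a symmetric nonnegative matrix. A compact interval $I$ of positive length is called \emph{$\Pi$-admissible}, with constant $K'$, if $\abs I\le K'$ and
\begin{equation}\label{adm}
\begin{gathered}
f''=\Pi h\quad\text{on }I,\quad\text{with }\abs h\le K',\\
\abs{\{\xi\in I:\abs{\tau+f'(\xi)\cdot k}\le\eta\}}\le K'\Big(\frac{\eta}{\abs{\Pi k}}\Big)^{1/n}\quad\text{for }\tau\in\R,\ \eta>0,\ \Pi k\ne0 .
\end{gathered}
\end{equation}
For an interval $I$, let $W(I)$ be the linear span of $\{f''(\xi):\xi\in I\}$. Condition (H) says that $W(I)$ does not depend on $I$.

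\begin{Lem}\label{Lem-adm}
\begin{itemize}
\item[1)] Suppose that $f''=\Pi h$ on $I$ with $\abs I+\norm h_{C^n(I)}\le K_1$. Suppose also that $\max_{0\le j<n}\abs{e\cdot h^{(j)}(\xi)}\ge1/K_1$ for all $\xi\in I$ and all unit vectors $e$ in the range of $\Pi$. Then $I$ is $\Pi$-admissible, with a constant depending only on $n$ and $K_1$.
\item[2)] For any smooth $f$, every open interval contains an interval $I$ that is admissible for the orthogonal projection onto $W(I)$.
\end{itemize}
\end{Lem}

\begin{proof}
1) Let $\varphi=(\tau+f'\cdot k)/\abs{\Pi k}$. Then $\varphi'=e\cdot h$ with $e=\Pi k/\abs{\Pi k}$. Split $I$ into a bounded number of intervals, on each of which $\abs{\varphi^{(j)}}\ge1/(2K_1)$ for one $j\in\{1,\dots,n\}$. On such an interval the classical sublevel set estimate (see \cite{CCW}) gives $\abs{\{\abs\varphi\le\eta\}}\le C_j(K_1\eta)^{1/j}$. Hence $\abs{\{\xi\in I:\abs\varphi\le\eta\}}\le C\eta^{1/n}$ for $\eta\le1$, and trivially for $\eta>1$.

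2) Choose an open subinterval $I'$ for which $d=\dim W(I')$ is minimal. Then all subintervals of $I'$ have the same span $W$. If $d=0$, take $\Pi=0$. Otherwise let $r$ be the largest integer such that $f'',\dots,f^{(r+1)}$ are independent at some $\xi_0\in I'$. Near $\xi_0$, the vector $f^{(r+2)}$ is a combination of these $r$ vectors with smooth coefficients. If $e$ is orthogonal to them at $\xi_0$, then $e\cdot f''$ solves a linear ODE with zero data, and so $e\perp W$. Thus these vectors span $W$ at $\xi_0$, and 1) applies near $\xi_0$ with $h=f''$.
\end{proof}

\section{Averaging inequality and pointwise bound}\label{Sec-av}

The next lemma is a variant of known averaging lemmas \cite{LPT,TT}, proved by the damping device of \cite{BD,DV}. We need the constant to be independent of the torus and of the relative strength of transport and diffusion, so we give the proof.

\begin{Lem}\label{Lem-vel}
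Let $\Omega$ be $\R^n$ or a rectangular torus, let $B$ be a positive definite matrix, and let $I$ be $\Pi$-admissible with constant $K'$. Let $F(x,t,\xi)$ be bounded and compactly supported in $(x,t)$, and suppose that in $\Omega\times\R\times\operatorname{int}I$
\begin{equation}\label{kin-F}
\p_tF+f'(\xi)\cdot\nabla F-\dv(B\nabla F)=\p_\xi\mm+r_0+\dv(B^{1/2}r_1),
\end{equation}
where $\mm$ is a finite measure and $r_0,r_1\in L^1$. Let $\rho=\int\psi F\,d\xi$ with $\psi\in C_c^\infty(\operatorname{int}I)$, and let $G_s$ have the symbol $\exp(-s^2\abs{\Pi k}^2-s\,k\cdot Bk)$. Then for $0<s\le1$ one can write $\rho-G_s\rho=\rho'+\rho''$ with
\begin{equation}\label{vel}
\begin{aligned}
\norm{\rho'}_{L^2(\Omega\times\R)}&\le Cs^\theta\norm\psi_{C^1}\norm F_{L^2},\\
\norm{\rho''}_{L^1(\Omega\times\R)}&\le Cs^\theta\norm\psi_{C^1}\big(\norm\mm+\norm{r_0}_{L^1}+\norm{r_1}_{L^1}\big).
\end{aligned}
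\end{equation}
Here $\theta=\frac1{8n}$, $C=C(n,K')$, and $\norm\mm$ is the total variation.
\end{Lem}

\begin{proof}
Put $D_s=G_{s/2}-G_s$. Since $1-G_s=\sum_{j\ge0}D_{2^{-j}s}$, it is enough to decompose $D_s\rho$ with the bounds \eqref{vel}. Assume $\norm\psi_{C^1}=1$, set $\mu=s^{-3/4}$, and define
\[
(\mathcal R_\xi\varphi)(t)=\int_0^\infty e^{-\mu\sigma}\exp\big(\sigma(\dv B\nabla-f'(\xi)\cdot\nabla)\big)\varphi(t-\sigma)\,d\sigma .
\]
Add $\mu F$ to both sides of \eqref{kin-F}, apply $\psi D_s\mathcal R_\xi$ and integrate in $\xi$. This gives $D_s\rho=\rho'+\rho''$, where
\begin{align*}
\rho'&=\mu\int\psi D_s\mathcal R_\xi F\,d\xi,\\
\rho''&=-\int D_s\,\p_\xi(\psi\mathcal R_\xi)\,\mm\,d\xi+\int\psi D_s\mathcal R_\xi\big(r_0+\dv(B^{1/2}r_1)\big)d\xi .
\end{align*}

Let $q=k\cdot Bk$ and $p=\abs{\Pi k}+q$. We claim that
\[
\int_I\frac{\mu^2\,d\xi}{(\mu+q)^2+(\tau+f'(\xi)\cdot k)^2}\le C\Big(\frac\mu p\Big)^{1/n}.
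\]
This is clear if $q\ge\abs{\Pi k}$. Otherwise, by \eqref{adm}, the integral is at most
\[
K'\int_0^\infty\Big(\frac\eta{\abs{\Pi k}}\Big)^{1/n}\frac{2\mu^2\eta\,d\eta}{(\mu^2+\eta^2)^2}=C\Big(\frac\mu{\abs{\Pi k}}\Big)^{1/n}.
\]
The symbol of $D_s$ lies between $0$ and $\min\{1,sp\}$, so its square is at most $(sp)^{1/n}$. The Cauchy--Schwarz inequality in $\xi$ and Plancherel's theorem in $(x,t)$ now give $\norm{\rho'}_{L^2}^2\le C(s\mu)^{1/n}\norm F_{L^2}^2$. This is the first bound.

For the second, note that the derivative in the direction $z$ of a Gaussian density with covariance $\Sigma$ has $L^1$ norm at most $\abs{\Sigma^{-1/2}z}$. Hence the kernel of $(\Pi h)\cdot\nabla G_s$ has $L^1$ norm at most $C\abs h/s$, and that of $B^{1/2}\nabla e^{\sigma\dv B\nabla}$ at most $C\sigma^{-1/2}$. Periodization does not increase these norms. Differentiating $\mathcal R_\xi$ in $\xi$ inserts the factor $-\sigma(\Pi h(\xi))\cdot\nabla$ under the integral. Therefore
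\[
\norm{\rho''}_{L^1}\le C\Big(\frac1\mu+\frac1{s\mu^2}\Big)\norm\mm+\frac C\mu\norm{r_0}_{L^1}+\frac C{\sqrt\mu}\norm{r_1}_{L^1},
\]
and each coefficient is at most $Cs^{3/8}$.
\end{proof}

We next carry out the iteration of \cite{Sil} in the boxes that define $A_s$.

\begin{Lem}\label{Lem-DG}
Assume \eqref{type}, and let $I=[\xi_-,\xi_+]\subset J$ be $\Lambda$-admissible with constant $K'$. There is $\e_0=\e_0(n,K,K',\abs I)>0$ with the following property. If $u$ is a solution with values in $J$, $t>s>0$, and
\[
\frac1{2s}\int_{t-s}^{t+s}A_s\big(u(\tau)-\xi_-\big)_+(x)\,d\tau\le\e_0,
\]
then $u(x,t)\le\xi_+$. The same assumption on $(\xi_+-u)_+$ gives $u(x,t)\ge\xi_-$.
\end{Lem}

\begin{proof}
By the symmetry $u\mapsto-u$ we only prove the first claim. Move $(x,t)$ to the origin, and rescale time by $s$ and $x_i$ by $\ell_i=\ell_i(s)$. The equation becomes
\[
\p_tu+\dv\big(\tilde\Lambda g(u)\big)=\dv(B\nabla u),\qquad\tilde\Lambda=\diag(s\lambda_i/\ell_i),\quad B=\diag(s/\ell_i^2).
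\]
Here $\tilde\Lambda+B^{1/2}=\Id$, and $I$ is $\tilde\Lambda$-admissible for the new flux with the same constant. Since $\tilde\Lambda^2+B\ge\frac12\Id$, the operator $G_\sigma$ of Lemma \ref{Lem-vel} maps $L^1$ to $L^\infty$ with norm at most $C\sigma^{-n}$ for $\sigma\le1$.

For $j\ge0$ let $Z_j\subset\R^{n+1}$ be the centered open cube of side $1+2^{-j}$, and set
\[
\xi_j=\xi_+-2^{-j}\abs I,\qquad U_j=\int_{Z_j}(u-\xi_j)_+\,dxdt .
\]
Take $\zeta\in C_c^\infty(Z_j)$ with $0\le\zeta\le1$, $\zeta=1$ on $Z_{j+1}$ and $\norm\zeta_{C^2}\le C4^j$. The entropy $(u-\xi_j)_+^2$ and its flux are bounded by $C(u-\xi_j)_+$. Testing the entropy identity with $\zeta$ gives
\begin{equation}\label{cacc}
\sup_t\int\zeta(u-\xi_j)_+^2dx+\iint\zeta\mathbf 1_{\{u>\xi_j\}}\abs{B^{1/2}\nabla u}^2dxdt\le C^{j+1}U_j .
\end{equation}

Let $I_j$ be the right half of $[\xi_j,\xi_{j+1}]$. Take $0\le\psi\in C_c^\infty(\operatorname{int}I_j)$ with integral $1$ and $\norm\psi_{C^1}\le C4^j$. For $\xi\in I_j$, the function $F=\zeta\chi$ solves \eqref{kin-F} with
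\[
\mm=\zeta\abs{B^{1/2}\nabla u}^2\delta_{\xi=u},\quad r_0=\chi\big(\p_t\zeta+\tilde\Lambda g'\cdot\nabla\zeta+\dv B\nabla\zeta\big),\quad r_1=-2\chi B^{1/2}\nabla\zeta .
\]
By \eqref{cacc} and the definition of $U_j$, the quantities $\norm F_{L^2}^2$, $\norm\mm$, $\norm{r_0}_{L^1}$ and $\norm{r_1}_{L^1}$, taken over $\xi\in I_j$, are at most $C^{j+1}U_j$. Also $0\le\rho\le C4^j\zeta(u-\xi_j)_+^2$. Hence $G_\sigma\rho\le C_1^{j+1}\sigma^{-n}U_j$ for $\sigma\le1$.

We may assume $U_j>0$. Choose $\sigma=(2C_1^{j+1}U_j)^{1/n}$, and suppose first that $\sigma\le1$. On $Z_{j+1}\cap\{u>\xi_{j+1}\}$ we have $\rho=1$, and so $\abs{\rho'}+\abs{\rho''}\ge\frac12$. Chebyshev's inequality and \eqref{vel} yield
\[
U_{j+1}\le K\big(16\norm{\rho'}_{L^2}^2+4\norm{\rho''}_{L^1}\big)\le C^{j+1}U_j^{1+\theta/n}.
\]
If $\sigma>1$, the same bound on $U_{j+1}$ follows from $U_{j+1}\le U_j$. Consequently $U_j\to0$ when $U_0$ is small enough, and then $u\le\xi_+$ near the origin.
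\end{proof}

\section{A priori estimates and proof}\label{Sec-apriori}

The following estimate bounds a strong norm of $u-v$ by a weak norm of $u_0-v_0$.

\begin{Thm}[A priori estimates]\label{Thm-apriori}
Assume \eqref{type}, let $\e\in(0,1)$, and divide $J$ into cells of equal length $\e'\le\e$. Suppose that in each cell an interval $I$ is chosen which is $\Pi_I$-admissible with constant $K'$, and that one of the following holds:
\[
{\rm(a)}\quad\Pi_I=\Lambda\ \text{ for all }I;\qquad\qquad{\rm(b)}\quad\Lambda=\Id .
\]
Then for each $L\ge2$ there is $T_*$ such that all solutions $u,v$ with values in $J$ satisfy, for $t\ge T_*$,
\begin{align}
\M\big(\abs{u-v}(t)\big)&\le\norm{P_L(u_0-v_0)}_\infty+C_0\e,\label{ap-1}\\
\norm{A_t\abs{u-v}(t)}_\infty&\le C_0\big(\norm{P_L(u_0-v_0)}_\infty+\e\big),\label{ap-2}
\end{align}
where $C_0=C_0(n,K)$. In case {\rm(a)} one can take $T_*=NL$, with $N$ depending only on $n,K,K',\e$ and the lengths of the chosen intervals.
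\end{Thm}

\begin{proof}
In this proof $C$ depends only on $n$ and $K$, while $C_\e$ may depend on the same quantities as $N$. In Steps 1--3 both solutions are periodic on the same rectangular torus, and $\norm\cdot_p$ is the $L^p$ norm for its normalized measure. No constant depends on the torus. The energy identity gives
\begin{equation}\label{diss}
\int_0^\infty\big(\norm{\nabla u}_2^2+\norm{\nabla v}_2^2\big)dt\le K^2 .
\end{equation}

\textbf{Step 1.} For each chosen $I$, fix $0\le\psi_I\in C_c^\infty(\operatorname{int}I)$ with integral $1$, and put $\rho_I=\int\psi_I\chi\,d\xi$. Let $P^I_s$ have the symbol $\exp(-s^2\abs{\Pi_Ik}^2-s\abs k^2)$. Let $0<t_0\le T$ and $0<\delta<1$.

After the change $t=T\tau$, equation \eqref{kin} has the form \eqref{kin-F} with flux $Tf$, $\Pi=T\Pi_I$ and $B=T\,\Id$. The admissibility constant is unchanged, and the kinetic measure has mass at most $K^2$ by \eqref{diss}. Apply Lemma \ref{Lem-vel} with $s=\delta$ to $\zeta(\tau)\chi$, where $\zeta\in C_c^\infty(\frac12,3)$ is a fixed cutoff equal to $1$ on $[1,2]$. We obtain
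\begin{equation}\label{high}
\frac1T\int_T^{2T}\norm{(1-P^I_{\delta T})\rho_I(t)}_1dt\le C_\e\delta^\theta .
\end{equation}

On the other hand, Duhamel's formula for \eqref{kin} gives, for $t\in[T,2T]$,
\begin{align*}
P^I_{\delta T}\rho_I(t)={}&\int\psi_IS_\xi(t-t_0)P^I_{\delta T}\chi(t_0)\,d\xi\\
&-\int_{t_0}^t\!\int\big(\psi_I'-(t-s)\psi_If''(\xi)\cdot\nabla\big)P^I_{\delta T}S_\xi(t-s)\,\mm(s)\,d\xi ds .
\end{align*}
As in Lemma \ref{Lem-vel}, the kernel of $f''(\xi)\cdot\nabla P^I_{\delta T}$ has $L^1$ norm at most $C_\e/(\delta T)$ for $\xi\in I$. So the last term is bounded in $L^1$ by $C_\e\delta^{-1}\int_{t_0}^{2T}\norm{\nabla u}_2^2ds$. Apply $1-P_{T/\e}$, which commutes with $S_\xi$, and use \eqref{high}. This yields
\begin{equation}\label{three}
\begin{aligned}
\frac1T\int_T^{2T}\norm{(1-P_{T/\e})\rho_I(t)}_1dt\le C_\e\Big[&\delta^\theta+\frac1\delta\int_{t_0}^{2T}\norm{\nabla u}_2^2\,ds\\
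&+\Big(\int_I\norm{(1-P_{T/\e})P^I_{\delta T}\chi(t_0)}_2^2d\xi\Big)^{1/2}\Big].
\end{aligned}
\end{equation}
The same estimate holds for $v$.

\textbf{Step 2.} We now select $t_0$ and $T$. Let $T_0=L$. Set $T_{j+1}=2T_j$ in case (a) and $T_{j+1}=T_j^2$ in case (b), so that $T_{j+1}\ge2T_j$ in both cases. Let $\sigma_j(k)\in[0,1]$ be the symbol of $(1-P_{T_j/\e})P^I_{\delta T_j}$. We claim that
\begin{equation}\label{bands}
\sum_{j\ge0}\sigma_j(k)\le\frac C{\e\delta}\qquad\text{for all }k .
\end{equation}
Put $p=\abs{\Lambda k}+\abs k^2$. In case (a) we have $\sigma_j\le\e^{-1}T_jp\,e^{1-\delta T_jp}$, and \eqref{bands} follows. In case (b) we have $\sigma_j\le\min\{1,T_jp/\e\}e^{-\delta T_j\abs k^2}$. The indices with $T_j\abs k\le1$ contribute at most $C/\e$, and those with $T_j\abs k^2\ge1$ at most $C/\delta$. Any other index satisfies $\abs k^{-1}<T_j<\abs k^{-2}$, and there is at most one such index. This proves \eqref{bands}.

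Let $N_1$ be a positive integer. By \eqref{diss}, there is $i\in\{0,\dots,N_1-1\}$ such that the joint dissipation of $u$ and $v$ on $[T_{iN_1},T_{(i+1)N_1}]$ is at most $K^2/N_1$. Fix $t_0=T_{iN_1}$. Next sum the last integral in \eqref{three} over all $I$ and both solutions. By \eqref{bands} and Plancherel's theorem, this sum is at most $C_\e/(\delta N_1)$ for some $T=T_j$ with $iN_1\le j<(i+1)N_1$. Note that $2T\le T_{(i+1)N_1}$.

For these $t_0$ and $T$, the right sides of \eqref{three} add up to at most
\[
C_\e\big(\delta^\theta+(\delta N_1)^{-1}+(\delta N_1)^{-1/2}\big).
\]
Choose $\delta$, and then $N_1$, so that this is at most $1$. Both choices are independent of $L$, $u$ and $v$. There is then a time $t\in[T,2T]$ at which the sum of $\norm{(1-P_{T/\e})\rho_I(t)}_1$, over all $I$ and both solutions, is at most $1$.

\textbf{Step 3.} If $u(x,t)$ lies in the $l$-th cell, then $l-1\le\sum_I\rho_I(x,t)\le l$. Thus
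\[
\Big|u-\min J-\e'\sum_I\rho_I\Big|\le\e',
\]
and similarly for $v$. At the time found in Step 2 it follows that $\norm{(1-P_{T/\e})(u-v)(t)}_1\le5\e$. Since $t\le2T$ and $T/\e\ge L$, Lemma \ref{Lem-av}, 4) gives
\[
\norm{P_{T/\e}(u-v)(t)}_1\le\norm{P_L(u_0-v_0)}_1+C\e .
\]
By the $L^1$ contraction on the torus, we conclude that
\begin{equation}\label{per}
\norm{(u-v)(t)}_1\le\norm{P_L(u_0-v_0)}_1+C\e\qquad\text{for all }t\ge T':=T_{N_1^2}.
\end{equation}
In case (a), $T'=2^{N_1^2}L$.

\textbf{Step 4.} We remove the periodicity. Fix $t\ge T'$ and $y\in\R^n$, and put $s=t/\e^2$. Restrict $u_0,v_0$ to the box $y+\prod_i[-\ell_i(s),\ell_i(s)]$ and extend them periodically. Let $\tilde u,\tilde v$ be the corresponding solutions. By Lemma \ref{Lem-av}, 1) and 3), at the point $y$ we have
\begin{align*}
A_s\abs{u-\tilde u}(t)&\le A_sE_t\abs{u-\tilde u}(t)+C\e\le CA_sE_t\abs{u_0-\tilde u_0}+C\e\\
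&\le CA_s\abs{u_0-\tilde u_0}+C\e=C\e .
\end{align*}
In the same way, $A_s\abs{P_L(u_0-\tilde u_0)}\le A_sP_L\abs{u_0-\tilde u_0}\le C\e$ at $y$. Both bounds also hold for $v$. Apply \eqref{per} to $\tilde u,\tilde v$ and take the supremum over $y$. We get
\begin{equation}\label{box}
\norm{A_{t/\e^2}\abs{u-v}(t)}_\infty\le\norm{P_L(u_0-v_0)}_\infty+C\e,\qquad t\ge T'.
\end{equation}
This implies \eqref{ap-1}, by Lemma \ref{Lem-av}, 2). Finally, for $t\ge T_*:=T'/\e^4$, Lemma \ref{Lem-av}, 3) and 1) give
\[
A_t\abs{u-v}(t)\le CE_t\abs{u-v}(T')\le C\norm{A_{T'/\e^2}\abs{u-v}(T')}_\infty+C\e .
\]
Together with \eqref{box}, this proves \eqref{ap-2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-gen}]
Let $J$ be a compact interval containing the $1$-neighborhood of the ranges of $u$ and $v$.

1) By Lemma \ref{Lem-av}, 4), for every $t$ we have
\[
\M(\abs{u-v}(t))\ge\M((u-v)(t))=\M(u_0-v_0).
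\]
Take $\Lambda=\Id$. By Lemma \ref{Lem-adm}, case (b) of Theorem \ref{Thm-apriori} applies for every $\e$. Let $t\to\infty$ in \eqref{ap-1}, and then $L\to\infty$ and $\e\to0$. This gives \eqref{mean-1}. If $\M(u_0-v_0)=0$, the same limits in \eqref{ap-2} give \eqref{mean-2}. Conversely, the supremum in \eqref{mean-2} is at least $\M(\abs{u-v}(t))\ge\M(u_0-v_0)$.

2) The assertion for all $\delta$ is unaffected by a rotation or by a uniformly moving frame. By (H) we may thus assume that $f(0)=f'(0)=0$, and that every $W(I)$ is spanned by the first $d$ coordinate vectors. Let $\Lambda$ be the orthogonal projection onto this space. Then \eqref{type} holds with $g=f$, and every open interval contains a $\Lambda$-admissible one. Case (a) of Theorem \ref{Thm-apriori} now gives
\begin{equation}\label{small}
\lim_{\tau\to\infty}\norm{A_\tau\abs{u-v}(\tau)}_\infty=0 .
\end{equation}

Fix finitely many $\Lambda$-admissible intervals in $J$, such that each subinterval of $J$ of length $\delta$ contains one of them. Let $\e_0$ be the least of their constants in Lemma \ref{Lem-DG}. Put $s=\delta t/(4n)$. When $s\ge1$, the space-time box of that lemma lies in $N_\delta(x,t)$.

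Let $\kappa=\sup_{N_\delta(x,t)}v$, and take $[\xi_-,\xi_+]\subset[\kappa,\kappa+\delta]$ from our family. In the box, $(u-\xi_-)_+\le\abs{u-v}$. Hence for $\abs{\tau-t}\le s$,
\[
A_s(u(\tau)-\xi_-)_+(x)\le(8n/\delta)^n\norm{A_\tau\abs{u-v}(\tau)}_\infty .
\]
By \eqref{small}, this is at most $\e_0$ for large $t$, uniformly in $x$. Lemma \ref{Lem-DG} gives $u(x,t)\le\kappa+\delta$. The lower bound is obtained in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
The function $u^R(\cdot,t)-u^R_0$ is supported in a slab, so it has uniform mean zero. By Lemma \ref{Lem-av}, 4), for every $t>0$,
\[
\norm{u(t)-u^R(t)}_\infty\ge\M\big(u(t)-u^R(t)\big)=\M(w_0).
\]

Suppose next that $\M(w_0)=0$. Let $v$ be the solution with data $u_0^R$. It depends only on $(x_1,t)$, and $\norm{v(t)-u^R(t)}_\infty\to0$ by \cite{IO}; this is also the case $w_0=0$ of Lemma \ref{Lem-fan} below. Since $\abs{\nabla_{x,t}u^R}\le C/t$, the oscillation of $u^R$ on $N_\delta(x,t)$ is at most $C\delta$ for $\delta\le\frac12$. So \eqref{graph} implies $\norm{u(t)-u^R(t)}_\infty\to0$.

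In general, let $\mu>\M(w_0)$. Let $w_R(x)$ be the mean of $w_0$ over $x+Q_R$, with $R$ so large that $\norm{w_R}_\infty\le\mu$. Then $\M(w_0-w_R)=0$, and
\[
u_0^R-\mu+(w_0-w_R)\le u(\cdot,0)\le u_0^R+\mu+(w_0-w_R).
\]
By the previous case, the solutions with these two outer data converge uniformly to the rarefaction waves with end states $\ub_l\pm\mu$, $\ub_r\pm\mu$. By \eqref{rare}, those waves are within $\mu$ of $u^R$. The comparison principle gives $\limsup_{t\to\infty}\norm{u(t)-u^R(t)}_\infty\le\mu$, and \eqref{formula} follows.
\end{proof}

\section{Time-decay rates}\label{Sec-rate}

We first treat constant states. The bound $T_*=NL$ allows us to use Theorem \ref{Thm-apriori} repeatedly, at smaller and smaller amplitudes.

\begin{Lem}\label{Lem-const}
Let $f$ be as in Theorem \ref{Thm-rate}, and let $c\in\R$. There is $\alpha_0(f,c)>0$ such that, if $0<\alpha\le\alpha_0$ and $w_0\in L^\infty(\R^n)$ satisfies \eqref{besov}, then the solution with data $c+w_0$ satisfies
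\[
\norm{u(t)-c}_\infty\le C(1+t)^{-\gamma},\qquad\gamma=\gamma(\alpha,m(c)).
\]
\end{Lem}

\begin{proof}
We may assume $c=0$ and $f(0)=f'(0)=0$. Apply the Gram--Schmidt process to $f''(0),f'''(0),\dots$, discarding dependent vectors, and complete the result to an orthonormal basis. Throughout this proof, components refer to that basis. By analyticity, there are integers $1=m_1<\dots<m_d$ and constants $c_i\ne0$ such that
\begin{equation}\label{flag}
f_i(u)=c_iu^{m_i+1}+O(u^{m_i+2})\quad(i\le d),\qquad f_i\equiv0\quad(i>d).
\end{equation}
We have $m(c)=m_n$ if $d=n$, and $m(c)=\infty$ otherwise.

\textbf{Step 1.} For $0<\omega\le1$, the function $U=u/\omega$ solves \eqref{eq} with the flux $\Lambda_\omega g^\omega$, where
\[
\Lambda_\omega=\diag(\omega^{m_1},\dots,\omega^{m_d},0,\dots,0),\qquad g_i^\omega(U)=\omega^{-m_i-1}f_i(\omega U)\quad(i\le d),
\]
and $g^\omega_i=0$ for $i>d$. As $\omega\to0$, $g_i^\omega\to c_iU^{m_i+1}$ with all derivatives on $J=[-1,1]$. Thus \eqref{type} holds with $K$ independent of $\omega$. The Wronskian of $U^{m_1-1},\dots,U^{m_d-1}$ is a nonzero multiple of a power of $U$. By Lemma \ref{Lem-adm}, each compact interval in $J\setminus\{0\}$ is therefore $\Lambda_\omega$-admissible for all small $\omega$, with a constant independent of $\omega$.

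Let $\e_0$ be given by Lemma \ref{Lem-DG} for the intervals $\pm[\frac14,\frac12]$. Fix $\e\in(0,1)$ with $2\cdot3^nC_0\e\le\e_0$, and choose in each cell an interval that avoids $0$. Suppose that $\abs{U(0)}\le1$ and $\norm{P_LU(0)}_\infty\le\e$. Case (a) of Theorem \ref{Thm-apriori}, with $v=0$, gives $\norm{A_\tau\abs{U}(\tau)}_\infty\le2C_0\e$ for $\tau\ge T_*$. Lemma \ref{Lem-DG} with $s=t/2$ then gives $\abs{U(t)}\le\frac12$ for $t\ge2T_*$.

Write $P^\omega_L$ for the operator $P_L$ built with $\Lambda_\omega$. We have found $\omega_0,\e,N$, depending only on $f$ and $c$, such that for $\omega\le\omega_0$, $L\ge2$ and $\tau\ge0$,
\begin{equation}\label{half}
\norm{u(\tau)}_\infty\le\omega,\quad\norm{P_L^\omega u(\tau)}_\infty\le\e\omega\quad\Longrightarrow\quad\norm{u(\tau+NL)}_\infty\le\frac\omega2 .
\end{equation}

\textbf{Step 2.} Take $\alpha_0<1$. By \eqref{besov}, $\M(w_0)=0$. So Theorem \ref{Thm-gen}, 2) with $v=0$ gives a time $t_*$ with $\norm{u(t_*)}_\infty\le\omega_0$. By Duhamel's formula, $e^{s\lap}u(t_*)=e^{(s+t_*)\lap}w_0+O(s^{-1/2})$, and thus $u(t_*)$ also satisfies \eqref{besov}. We may therefore assume $\norm{w_0}_\infty\le\omega_0$.

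Set $H=2^{1/\gamma}$, $\omega_k=2^{-k}\omega_0$ and $t_k=H^kt_0$, with $t_0\ge2$ to be chosen. Since $H\ge2^{1/\alpha_0}$, we can arrange that $H\ge\max\{2N,2^{m_d+2}\}$. We prove by induction that $\norm{u(t)}_\infty\le\omega_k$ for $t\ge t_k$.

Assume this for the indices up to $k$, and put $L=Ht_k/(2N)\ge t_k$. For $i\le d$, \eqref{flag} and the choice of $H$ give
\[
\int_0^{t_k}\norm{f_i(u)}_\infty dt\le C\sum_{l=0}^kt_l\,\omega_l^{m_i+1}\le Ct_k\,\omega_k^{m_i+1}.
\]
The kernel of $\p_iP_L^{\omega_k}$ has $L^1$ norm at most $1/(L\omega_k^{m_i})$. By Duhamel's formula,
\begin{equation}\label{induct}
\norm{P_L^{\omega_k}u(t_k)}_\infty\le\norm{P_L^{\omega_k}w_0}_\infty+\frac{C_1N}H\,\omega_k,
\end{equation}
where $C_1$ depends only on $f$ and $c$. Decrease $\alpha_0$ so that $C_1N/H\le\e/2$.

By \eqref{besov}, the first term on the right of \eqref{induct} is at most
\[
Ct_k^{-\alpha/2}=Ct_0^{-\alpha/2}2^{-k}\quad\text{if }d<n,\qquad C(t_k\omega_k^{m_n})^{-\alpha}=C(t_0\omega_0^{m_n})^{-\alpha}2^{-k}\quad\text{if }d=n .
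\]
In the second case we used $1/\gamma=1/\alpha+m_n$. For $t_0$ large, independently of $k$, this term is at most $\e\omega_k/2$. Since $t_k+NL\le t_{k+1}$, \eqref{half} and the maximum principle complete the induction. As $\omega_k=\omega_0(t_k/t_0)^{-\gamma}$, the lemma follows.
\end{proof}

We return to the original coordinates. As in \cite{HY}, let $u_l$ and $u_r$ be the solutions with data $\ub_l+w_0$ and $\ub_r+w_0$. Then $u_l\le u\le u_r$.

\begin{Lem}\label{Lem-fan}
Let $f$ be smooth with $f_1''\ge a_0>0$, and let $0<\gamma<\frac12$. Suppose that $\norm{u_i(t)-\ub_i}_\infty\le C(1+t)^{-\gamma}$ for $i=l,r$. Then
\[
\norm{u(t)-u^R(t)}_\infty\le C(1+t)^{-\gamma}.
\]
Moreover, for fixed $t\ge1$, we have $u-u_l\to0$ as $x_1\to-\infty$ and $u-u_r\to0$ as $x_1\to+\infty$, uniformly in $x'=(x_2,\dots,x_n)$.
\end{Lem}

\begin{proof}
By the symmetry $(x,u)\mapsto(-x,-u)$, it suffices to prove the upper bound for $u-u^R$ and the claim about $u-u_l$. Fix $T\ge2$, and put $s_l=f_1'(\ub_l)$ and $D=u-u_l\ge0$. The function $D$ satisfies \eqref{kato} with $b_1\ge s_l-C(1+t)^{-\gamma}$, and it vanishes initially for $x_1<0$. For $y\in\R^n$ and $\eta>0$ consider the weight
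\[
\varphi=\frac{\exp\big(-T^{-1}\sqrt{1+\abs{x'-y'}^2}\,\big)}{\eta+\exp\big(T^{-1/2}(x_1-s_lt)\big)} .
\]
It satisfies
\[
\p_t\varphi+b\cdot\nabla\varphi+\lap\varphi\le C\big(T^{-1/2}(1+t)^{-\gamma}+T^{-1}\big)\varphi .
\]
Hence $\int D\varphi\,dx\le CT^n\exp(C_1T^{1/2-\gamma})$ for $t\le T$, uniformly in $\eta$. Let $\eta\to0$. Since $D$ and $\nabla D$ are bounded for $t\ge1$, we find
\[
D(y,t)^{n+1}\le C\int_{\abs{x-y}<1}D\,dx\le CT^n\exp\Big(C_1T^{\frac12-\gamma}+\frac{y_1-s_lt}{\sqrt T}\Big),\qquad1\le t\le T .
\]
This proves the claim about $u-u_l$. With $X=(C_1+1)T^{1-\gamma}$, it also gives
\begin{equation}\label{left}
u(x,t)\le\ub_l+Ct^{-\gamma}\qquad\text{for }x_1\le s_lt-X,\ 1\le t\le T,
\end{equation}
where $C$ is independent of $T$.

Modify $f_1$ outside a compact interval containing $\ub_l,\ub_r$ and the range of $u$, so that $G=(f_1')^{-1}$ satisfies $0<c_0\le G'\le C$ and $\abs{G''}\le C$. Set
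\[
V(x_1,t)=G\Big(\frac{x_1+X+C_2T^{1-\gamma}+C_3\log t}t\Big).
\]
Then $\p_tV+\p_1f_1(V)-\p_1^2V=t^{-2}(C_3G'-G'')$, which is nonnegative for large $C_3$. In the region $\{x_1\ge s_lt-X,\ 1\le t\le T\}$ we have
\[
V\ge\ub_l+c_0C_2T^{1-\gamma}/t\ge\ub_l+c_0C_2t^{-\gamma}.
\]
Choose $C_2$ large, independently of $T$. By \eqref{left} and the boundedness of $u$, we have $u\le V$ on the parabolic boundary of this region, and hence in the region. Combining this with \eqref{left} at $t=T$, we obtain
\[
u(x,T)\le\max\{\ub_l,G(x_1/T)\}+CT^{-\gamma},\qquad x\in\R^n .
\]
Also $u(x,T)\le u_r(x,T)\le\ub_r+CT^{-\gamma}$. By \eqref{rare}, $u\le u^R+CT^{-\gamma}$ at time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rate}]
Choose $\alpha_0\le\frac14$ so that Lemma \ref{Lem-const} applies at both end states, and so that $\alpha_0m(\ub_i)\le1$ whenever $m(\ub_i)<\infty$. Then $\gamma:=\gamma(\alpha,m)\le\gamma(\alpha,m(\ub_i))$ for $i=l,r$, and \eqref{rate} follows from Lemmas \ref{Lem-const} and \ref{Lem-fan}.

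For the lower bound, let $c$ be an end state with $m(c)=m$. Let $e$ be the last vector of the basis used in \eqref{flag}, and set $w_0(x)=(1+\abs{e\cdot x})^{-\alpha}$. This function satisfies \eqref{besov}. The solution with data $c+w_0$ has the form $c+U(z,t)$, where $z=e\cdot(x-f'(c)t)$ and
\[
\p_tU+\p_z\Phi(U)=\p_z^2U .
\]
If $m=\infty$, then $\Phi=0$, and $\norm{U(t)}_\infty\ge c_1t^{-\alpha/2}$ for $t\ge1$.

If $m<\infty$, then $\abs{\Phi(U)}\le C\abs U^{m+1}\le Ct^{-(m+1)\gamma}$ by Lemma \ref{Lem-const}, and $(m+1)\gamma<1$. For $R\ge\sqrt t\ge1$, Duhamel's formula gives
\[
\norm{U(t)}_\infty\ge\big(e^{R^2\p_z^2}U(t)\big)(0)\ge c_1R^{-\alpha}-CR^{-1}t^{1-(m+1)\gamma}.
\]
Take $R=\kappa t^{1-m\gamma}$ with $\kappa\ge1$, and note that $1-m\gamma=\gamma/\alpha\ge\frac12$. The right side becomes $(c_1\kappa^{-\alpha}-C\kappa^{-1})t^{-\gamma}$, and the coefficient is positive for large $\kappa$.

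It remains to pass from $U$ to $u$. Since $n\ge2$, we have $e\cdot f''(c)=0$. As $f_1''(c)>0$, the vector $e$ is not parallel to the $x_1$-axis. Each hyperplane $\{e\cdot x=\text{const}\}$ therefore contains points with $x_1\to\pm\infty$. By the last statement of Lemma \ref{Lem-fan}, $\norm{u(t)-u^R(t)}_\infty\ge\norm{U(t)}_\infty$ for $t\ge1$, which is the required lower bound.
\end{proof}

\end{document}
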